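\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\XX}{\mathfrak{X}}
\newcommand{\BofX}{\mathcal{B}(\XX)}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}

\begin{document}
\title[Asymptotics in the Berger-Wang formula]{Exact asymptotics in the generalized Berger-Wang formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $r_n$ be the supremum of the spectral radii of the products of length $n$ drawn from a precompact set of Banach space operators. In the quasicompact case the generalized Berger-Wang formula identifies $\limsup r_n^{1/n}$ with the joint spectral radius. We describe $r_n$ itself up to a factor $1+o(1)$: above an explicit threshold it is the $n$th power of a periodic sequence multiplied by an almost periodic sequence. For finite sets we show that the finiteness conjecture of Lagarias and Wang, although false, holds up to a superpolynomially small relative error, uniformly along an arithmetic progression. Both results appear to be new even for matrices. Examples show that the threshold, the almost periodicity and the error are all unavoidable.
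\end{abstract}
\maketitle

\section{Introduction and statement of results}

Let $\sA$ be a nonempty bounded set of operators on a real or complex Banach space $\XX$. Write $\sA^n$ for the set of products of $n$ elements of $\sA$, with $\sA^0:=\{I\}$. We compare the joint spectral radius of G.-C. Rota and W. G. Strang \cite{RS} with the ordinary spectral radii of these products, setting
\[\hat\varrho(\sA):=\lim_{n\to\infty}\sup_{A\in\sA^n}\|A\|^{1/n},\qquad r_n(\sA):=\sup_{A\in\sA^n}\rho(A).\]
For every $n\geq1$ one has
\begin{equation}\label{trivial}
r_n(\sA)\leq\hat\varrho(\sA)^n\leq\sup_{A\in\sA^n}\|A\|,
\end{equation}
and M. A. Berger and Y. Wang \cite{BW} proved that $\limsup r_n(\sA)^{1/n}=\hat\varrho(\sA)$ when $\XX$ is finite-dimensional.

In infinite dimensions a correction for noncompactness is needed. Let $B_\XX$ be the closed unit ball of $\XX$. For $L\in\BofX$, let $\|L\|_\chi$ be the infimum of those $\varepsilon$ such that finitely many balls of radius $\varepsilon$ cover $LB_\XX$, and let $\|L\|_f$ be the distance from $L$ to the operators of finite rank. Substituting these seminorms for the norm in the definition of $\hat\varrho(\sA)$ gives two further radii, $\varrho_\chi(\sA)$ and $\varrho_f(\sA)$. The first identity below, the \emph{generalized Berger-Wang formula}, was proved by V. S. Shulman and Yu. V. Turovski\u{\i} \cite{ST1,ST2}. I. D. Morris \cite{M1} gave an ergodic-theoretic proof and added the second identity.

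\begin{theorem}[\cite{ST2,M1}]\label{known}
If $\sA\subseteq\BofX$ is nonempty and precompact, then
\[\hat\varrho(\sA)=\max\Big\{\varrho_\chi(\sA),\ \limsup_{n\to\infty}r_n(\sA)^{1/n}\Big\}\qquad\text{and}\qquad\varrho_\chi(\sA)=\varrho_f(\sA).\]
\end{theorem}

The first identity gives information about $r_n(\sA)$ only in the \emph{quasicompact} case $\varrho_\chi(\sA)<\hat\varrho(\sA)$. Even then it concerns an unspecified subsequence and ignores subexponential factors. The purpose of this article is to remove both the limit superior and the $n$th root, with no additional hypothesis on $\sA$.

Two definitions are needed. A function $\Phi\colon\ZZ\to\RR$ is \emph{almost periodic} if it is a uniform limit of trigonometric polynomials, or equivalently if $\Phi(n)=F(g^n)$ for some element $g$ of a compact group and some continuous function $F$ on that group. Next, let $\sA$ be precompact and let $\varrho_\chi(\sA)<\theta<\hat\varrho(\sA)$. If $A\in\sA^n$ and $\rho(A)>\theta^n$, then $\rho(A)$ exceeds the essential spectral radius of $A$, so the part of the spectrum of modulus $\rho(A)$ consists of finitely many isolated eigenvalues of finite algebraic multiplicity \cite{Nu}. Call the sum of these multiplicities the \emph{peripheral multiplicity} of $A$, and let $\kappa(\theta)$ be its supremum over all such $A$ and $n$. The function $\kappa$ is non-increasing, and it is finite by Lemma \ref{mult} below. Hence the inequality
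\begin{equation}\label{threshold}
\left(\frac{\theta}{\hat\varrho(\sA)}\right)^{\kappa(\theta)}>\frac{\varrho_\chi(\sA)}{\hat\varrho(\sA)}
\end{equation}
holds for every $\theta$ close enough to $\hat\varrho(\sA)$. If $\sA$ consists of compact operators it holds for every $\theta\in(0,\hat\varrho(\sA))$. Our main result is the following.

\begin{theorem}\label{main}
Let $\sA\subseteq\BofX$ be precompact with $\varrho_\chi(\sA)<\hat\varrho(\sA)$, and let $\theta\in(\varrho_\chi(\sA),\hat\varrho(\sA))$ satisfy \eqref{threshold}. Then there exist $q_1,\ldots,q_s\in\NN$, real numbers $\hat\varrho(\sA)=\lambda_1\geq\cdots\geq\lambda_s>\theta$, and an almost periodic function $\Phi\colon\ZZ\to(0,1]$ with $\inf\Phi>0$ and $\Phi(0)=1$, such that
\begin{equation}\label{asymp}
\max\{r_n(\sA),\theta^n\}=\big(\Phi(n)+o(1)\big)\,\lambda(n)^n\qquad(n\to\infty),
\end{equation}
where $\lambda(n):=\max\big(\{\theta\}\cup\{\lambda_i\colon q_i\text{ divides }n\}\big)$. If $\dim\XX<\infty$ then the same holds with $\theta=0$.
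\end{theorem}

Thus the limit superior in Theorem \ref{known} is a true limit along the multiples of $q_1$, with error $O(1/n)$. The ratio $r_n(\sA)/\hat\varrho(\sA)^n$ is an almost periodic sequence plus a null sequence, and for each $\varepsilon>0$ it exceeds $1-\varepsilon$ on a set with bounded gaps. On each residue class modulo $q_1\cdots q_s$ this ratio either is eventually bounded away from zero or decays exponentially. No such regularity holds for the norms of products; see \cite{VM}.

The closest earlier results concern matrices. The argument of L. Elsner \cite{E} produces products whose normalised spectral radius is close to $1$, but does not control their lengths. An inequality of J. Bochi \cite{Bo}, made explicit by E. Breuillard \cite{Br}, gives $r_{qn}(\sA)\geq c\hat\varrho(\sA)^{qn}$ for suitable $q$ and $c>0$ when it is applied to $\sA^n$; it says nothing about the other residue classes or about the limiting behaviour of the ratio. Convergence of $r_n(\sA)^{1/n}$ was studied under positivity hypotheses by J. Xu \cite{X}, R. M. Jungers \cite{J} and V. Bui \cite{Bu}. For irreducible sets of invertible matrices it was studied by Breuillard and C. Sert \cite{BS}, who showed that periodicity is the only obstruction.

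For finite sets we can say more. The finiteness conjecture of J. C. Lagarias and Y. Wang \cite{LW} is equivalent to the assertion that every finite set of matrices admits an integer $q$ such that $r_{qn}(\sA)=\hat\varrho(\sA)^{qn}$ for all $n$. It was disproved by T. Bousch and J. Mairesse \cite{BM}. We show that it becomes true, even in Banach spaces, if one allows a small relative error which does not grow with $n$.

\begin{theorem}\label{finite}
Let $\sA\subseteq\BofX$ be finite with $\varrho_\chi(\sA)<\hat\varrho(\sA)$, and let $\beta>0$. Then for every sufficiently large $N$ there is a positive integer $q\leq N$ such that
\[\big(1-N^{-\beta}\big)\,\hat\varrho(\sA)^{qn}\leq r_{qn}(\sA)\leq\hat\varrho(\sA)^{qn}\qquad\text{for every }n\geq1.\]
\end{theorem}

The case $n=1$, $\dim\XX<\infty$ is the main theorem of Morris's article \cite{M2}, which rests on a result of X. Bressaud and A. Quas \cite{BQ}. Taking powers of the product found there gives only the factor $(1-N^{-\beta})^n$, which tends to zero with $n$.

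One might hope that $\Phi$ could be taken periodic, that \eqref{asymp} would hold for all $\theta>\varrho_\chi(\sA)$, or that $r_{qn}(\sA)/\hat\varrho(\sA)^{qn}$ would tend to $1$ for some fixed $q$. Each of these statements is false, and Theorem \ref{finite} does not extend to compact sets.

\begin{proposition}\label{sharp}
There exist sets $\sA$ of each of the following kinds.
\begin{enumerate}
\item[(i)] Three $4\times4$ matrices with $\hat\varrho(\sA)=1$, such that $r_n(\sA)$ converges along no arithmetic progression of odd numbers.
\item[(ii)] A precompact set of Hilbert space operators with $\varrho_\chi(\sA)=1$ and $\hat\varrho(\sA)=4$, such that \eqref{threshold} holds for every $\theta\in(2,4)$, while the conclusion of Theorem \ref{main} fails for every $\theta\in(1,2)$.
\item[(iii)] A compact set of $5\times5$ matrices with $\hat\varrho(\sA)=1$, such that
\[\sup_{q\geq1}\,\liminf_{n\to\infty}r_{qn}(\sA)<1.\]
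\item[(iv)] Two compact operators with $\hat\varrho(\sA)=1$, such that $\liminf_n r_{qn}(\sA)<1$ for every $q\geq1$.
\end{enumerate}
\end{proposition}

We do not know whether the behaviour in (iv) can occur for a finite set of matrices.

We finish with the technical result from which Theorem \ref{main} is deduced. A set of operators is \emph{irreducible} if it has no nontrivial closed invariant subspace. An operator $L$ is \emph{proximal} if $\zeta^{-N}L^N$ converges in norm to a projection of rank one for some scalar $\zeta\neq0$; in that case $|\zeta|=\rho(L)$.

\begin{theorem}\label{irred}
Let $\sB\subseteq\BofX$ be precompact and irreducible, and suppose that $\varrho_\chi(\sB)<\hat\varrho(\sB)=1$.
\begin{enumerate}
\item[(a)] The semigroup $\bigcup_{n\geq0}\sB^n$ is precompact in norm.
\item[(b)] There is an almost periodic function $\Psi\colon\ZZ\to[0,1]$ with $\Psi(0)=1$ such that $r_n(\sB)=\Psi(n)+o(1)$.
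\item[(c)] If $\sB^p$ contains a proximal operator for some $p\geq1$, then there is an integer $q\geq1$ which divides every such $p$ and satisfies $\inf_{n\in\ZZ}\Psi(qn)>0$.
\end{enumerate}
\end{theorem}

Complexification changes none of the radii above, so in \S\S2--4 all spaces are complex. We use Theorem \ref{known} freely. We also use the fact that $\rho\colon\BofX\to\RR$ is continuous at every operator of finite rank \cite{Ne}.

\section{Proof of Theorem \ref{irred}}

Part (a) is classical for matrices (see \cite{E,W}). The two lemmas in this section adapt arguments of Shulman and Turovski\u{\i} \cite{ST1} and of Elsner \cite{E}. Put $a_n:=\max_{0\leq j\leq n}\sup_{B\in\sB^j}\|B\|$, so that $a_n\geq1$ and $a_n^{1/n}\to1$.

\begin{lemma}\label{precompact}
The set $\bigcup_{n\geq0}a_n^{-1}\sB^n$ is precompact.
\end{lemma}
\begin{proof}
Let $\varepsilon>0$. Each $\sB^n$ is precompact and $\varrho_f(\sB)<1$, so for some $m$ the set $\sB^m$ has a finite $\varepsilon$-net $\mathcal F_1$ consisting of operators of finite rank. Likewise some $\sB^{m'}$ has a finite $\varepsilon'$-net $\mathcal F_2$ of such operators, where $\varepsilon':=\varepsilon/(1+\max_{K\in\mathcal F_1}\|K\|)$. If $n\geq m+m'$ and $B\in\sB^n$, write $B=B_1B_0B_2$ with $B_1\in\sB^m$ and $B_2\in\sB^{m'}$, and approximate $B_i$ by $K_i\in\mathcal F_i$. Then
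\[\|B-K_1B_0K_2\|\leq\|B_1-K_1\|\,\|B_0B_2\|+\|K_1\|\,\|B_0\|\,\|B_2-K_2\|\leq2\varepsilon a_n.\]
Each of the finitely many spaces $K_1\BofX K_2$ is finite-dimensional, so the operators $a_n^{-1}K_1B_0K_2$ form a precompact set. The terms with $n<m+m'$ also form a precompact set. Since $\varepsilon$ is arbitrary the lemma follows.
\end{proof}

By irreducibility, for any nonzero $v\in\XX$ and $f\in\XX^*$ there is $B\in\bigcup_{n\geq0}\sB^n$ with $f(Bv)\neq0$. In particular, for each nonzero $L\in\BofX$ there is such a $B$ with $LBL\neq0$. The elements of norm at least $1/2$ in the closure of $\bigcup_n a_n^{-1}\sB^n$ form a compact set. Hence there are $c>0$ and $t\in\NN$ such that each of these elements $L$ satisfies $\|LBL\|\geq c$ for some product $B$ of length at most $t$. Given $n$, choose $j\leq n$ and $A\in\sB^j$ with $a_j=a_n$ and $\|A\|\geq a_n/2$. Taking $L=A/a_j$ gives
\[ca_{2n+t}\geq(ca_n)^2.\]
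By iteration $ca_{2^i(n+t)-t}\geq(ca_n)^{2^i}$ for all $i$. Since $(a_n)$ grows subexponentially this forces $ca_n\leq1$. Thus $(a_n)$ is bounded, and (a) follows from Lemma \ref{precompact}.

Let $\cS$ be the closure of $\bigcup_{n\geq0}\sB^n$, which is a compact semigroup. As in the work of F. Wirth \cite{W}, we consider the set $\cS_\infty$ of all limits of sequences $B_j\in\sB^{n_j}$ with $n_j\to\infty$.

\begin{lemma}\label{limit}
The elements of $\cS_\infty$ have uniformly bounded finite rank, and one of them has $1$ as an eigenvalue.
\end{lemma}
\begin{proof}
Let $C:=\max_{L\in\cS}\|L\|$. We claim that if $\cS_\infty$ contains an operator of rank at least $k$, then it contains an operator $M$ with $\dim\ker(I-M)\geq k$. Let $d_k(L)$ be the distance from $L$ to the closed set of operators of rank less than $k$. There are $c>0$ and arbitrarily long products $B_n\cdots B_1$ with $d_k(B_n\cdots B_1)\geq c$, and their initial segments $L_i:=B_i\cdots B_1$ satisfy $d_k(L_i)\geq c/C$. Given $j$, if $n$ is large enough then two of $L_j,L_{2j},L_{3j},\ldots$ are within $1/j$ of each other. We obtain $L^{(j)}\in\cS$ and a product $M_j$ of length at least $j$ such that $d_k(L^{(j)})\geq c/C$ and $\|M_jL^{(j)}-L^{(j)}\|\leq1/j$. Passing to a limit gives $ML=L$, where $M\in\cS_\infty$ and $L$ has rank at least $k$. This proves the claim. By \eqref{trivial} the set $\cS_\infty$ has a nonzero element, so the case $k=1$ gives the second assertion of the lemma.

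For the first, choose $m$ and $k_0$ such that every element of $\overline{\sB^m}$ is within $1/(2C)$ of an operator of rank at most $k_0$. Each $M\in\cS_\infty$ belongs to $\overline{\sB^m}\cS$, so $\|M-K\|\leq1/2$ for some $K$ of rank at most $k_0$. This $K$ is injective on $\ker(I-M)$, so $\dim\ker(I-M)\leq k_0$. By the claim, no element of $\cS_\infty$ has rank greater than $k_0$.
\end{proof}

To prove (b) we regard the whole set $\overline{\sB}$ as a single element of a compact semigroup. The nonempty closed subsets of $\cS$ form a compact space in the Hausdorff metric, on which the product $HH':=\{LL'\colon L\in H,\,L'\in H'\}$ is jointly continuous. Let $G$ be the set of limit points in this space of the sequence $\overline{\sB}^{\,n}=\overline{\sB^n}$. Then $G$ is a compact abelian group, by the following standard argument \cite{Num}. It is clearly a compact commutative semigroup. Given $H,H'\in G$, write $H=\lim\overline{\sB^{n_i}}$ and $H'=\lim\overline{\sB^{n_i+m_i}}$ with $m_i\to\infty$; then $H'=HH''$ for any limit point $H''$ of $\overline{\sB^{m_i}}$. So $G$ is a group, and inversion is continuous by compactness.

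Let $E$ be the identity of $G$ and let $g:=\overline{\sB}E\in G$. Along any subsequence on which $\overline{\sB^n}\to H\in G$ we have $g^n=\overline{\sB^n}E\to HE=H$. Hence the Hausdorff distance between $\sB^n$ and $g^n$ tends to zero.

Every $H\in G$ is contained in the compact set $\cS_\infty$, at each point of which $\rho$ is continuous by Lemma \ref{limit}. Consequently, for each $\varepsilon>0$ there is $\delta>0$ such that $|\rho(L)-\rho(L')|<\varepsilon$ whenever $L\in\cS_\infty$, $L'\in\BofX$ and $\|L-L'\|<\delta$. It follows that $F(H):=\max_{L\in H}\rho(L)$ is continuous on $G$ and that $r_n(\sB)-F(g^n)\to0$. Put $\Psi(n):=F(g^n)$. We have $F\leq1$ because $\cS$ is a bounded semigroup. By Lemma \ref{limit} some $H\in G$ contains an operator with eigenvalue $1$, so $F(H^j)=1$ for all $j\geq1$. The powers of $H$ accumulate at $E$, and therefore $\Psi(0)=F(E)=1$. This proves (b).

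For (c) we correct a long product by one of finitely many fixed words, an idea due to H. Abels, G. A. Margulis and G. A. Soifer \cite{AMS}; here we must also control the length of the correction exactly. Fix a proximal $A\in\sB^p$, say $\zeta^{-N}A^N\to P$, where $Pv=f(v)e$ and $f(e)=1$. Define
\[D:=\{n\geq0\colon f(Be)\neq0\text{ for some }B\in\sB^n\},\qquad q:=\gcd D.\]
Since $Ae=\zeta e$ we have $p\in D$. Since $\zeta^{-N}f(BA^NB'e)\to f(Be)f(B'e)$, the image of $D$ in $\ZZ/p\ZZ$ is closed under addition. It is therefore the subgroup $q\ZZ/p\ZZ$.

Suppose that $A'\in\sB^{p'}$ is also proximal, with limit projection $v\mapsto f'(v)e'$. Choose products $B,B'$, of total length $t$ say, with $f'(Be)f(B'e')\neq0$. Then $f(B'(A')^NBe)\neq0$ for all large $N$. So $t+Np'\in D$ for all large $N$, and $q$ divides $p'$.

It remains to bound $r_{qn}(\sB)$ from below. For each $L$ in the compact set $\cL:=\{L\in\cS\colon\|L\|\geq1/2\}$, irreducibility provides products $B,B'$ with $f(B'LBe)\neq0$. Hence there are $c>0$ and finitely many pairs of products $B_i,B_i'$, of total length $t_i$, such that the compact sets
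\[\cL_i:=\{L\in\cL\colon|f(B_i'LB_ie)|\geq c\}\]
cover $\cL$. For each $i$ with $q\mid t_i$, choose a product $C_i$ such that $f(C_ie)\neq0$ and the length of $C_i$ equals $pj_i-t_i$ for some integer $j_i$. For these $i$ and large $N$ put
\[M_{i,N}(L):=A^{N-j_i}C_iA^NB_i'LB_i.\]
As $N\to\infty$, the operators $\zeta^{j_i-2N}M_{i,N}(L)$ converge to $PC_iPB_i'LB_i$ uniformly for $L\in\cL_i$. The limits form a compact set of rank-one operators, each with spectral radius at least $c|f(C_ie)|$. By continuity of $\rho$ at these operators we can fix $N$ and $c'>0$ such that $\rho(M_{i,N}(L))\geq c'$ for all such $i$ and all $L\in\cL_i$.

Now let $n$ be a positive multiple of $q$. By \eqref{trivial} there is $L\in\sB^n\cap\cL$, and $L\in\cL_i$ for some $i$. Then $n+t_i\in D$, so $q\mid t_i$. Since $M_{i,N}(L)\in\sB^{n+2pN}$ we obtain $r_{n+2pN}(\sB)\geq c'$. As $q\mid p$, this gives $\liminf_{n\to\infty}\Psi(qn)\geq c'$. The infimum of an almost periodic function equals its limit inferior, so (c) follows. \qed

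\section{Proof of Theorem \ref{main}}

We shall express $\max\{r_n(\sA),\theta^n\}$ exactly in terms of finitely many irreducible sets. Both lemmas below use the following immediate consequence of the definition of $\varrho_\chi$: if $\sB\subseteq\BofX$ is precompact and $\tau>\varrho_\chi(\sB)$, then there are $m,N\in\NN$ such that
\begin{equation}\label{cover}
\bigcup_{L\in\sB^m}LB_\XX\ \text{ is covered by $N$ closed balls of radius }\tau^m/3.
\end{equation}
The first lemma is a volume estimate in the manner of B. Carl and H. Triebel \cite{CT}.

\begin{lemma}\label{mult}
If $\varrho_\chi(\sA)<\theta<\hat\varrho(\sA)$ then $\kappa(\theta)<\infty$.
\end{lemma}
\begin{proof}
Take $m,N$ as in \eqref{cover} for $\sA$ and $\theta$. By induction on $l$, if $L\in\sA^{ml}$ then $LB_\XX$ is covered by $N^l$ balls of radius $(\theta^m/3)^l$. Let $A\in\sA^n$ satisfy $\rho(A)>\theta^n$, and let $V$ be its peripheral spectral subspace, of complex dimension $k$. Then $A^{mj}B_V$ is covered by $N^{nj}$ balls of $V$ of radius $2(\theta^m/3)^{nj}$. Comparing volumes in $V$,
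\[\theta^{2kmnj}\leq|\det(A^{mj}|_V)|^2\leq N^{nj}4^k(\theta^m/3)^{2knj}.\]
Letting $j\to\infty$ gives $9^k\leq N$.
\end{proof}

If $U\subsetneq V$ are closed $\sB$-invariant subspaces, we call the set of operators induced by $\sB$ on $V/U$ a \emph{factor} of $\sB$. Passing to $V/U$ does not increase $\|\cdot\|$ and at most doubles $\|\cdot\|_\chi$. So a factor of a precompact set is precompact, and none of $r_n$, $\hat\varrho$, $\varrho_\chi$ increases. The next lemma follows J. R. Ringrose's treatment of a single compact operator \cite{R}.

\begin{lemma}\label{factors}
Let $\sB\subseteq\BofX$ be precompact. Suppose that $\tau>\varrho_\chi(\sB)$, or that $\tau=0$ and $\dim\XX<\infty$. Then there is a finite collection of irreducible factors of $\sB$, each with joint spectral radius greater than $\tau$, having the following property. If $n\geq1$ and $B\in\sB^n$ is proximal with $\rho(B)>\tau^n$, then $B$ induces on one of these factors a proximal operator with spectral radius $\rho(B)$.
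\end{lemma}
\begin{proof}
By Zorn's lemma there is a maximal chain $\mathcal C$ of closed invariant subspaces. Call a pair $U\subsetneq V$ in $\mathcal C$ a \emph{gap} if no member of $\mathcal C$ lies strictly between them. By maximality the factor on a gap is irreducible. We take those gaps whose factor has joint spectral radius greater than $\tau$.

There are only finitely many of these. This is clear if $\dim\XX<\infty$; otherwise take $m,N$ as in \eqref{cover}. For each such gap, \eqref{trivial} provides $L\in\sB^m$ and $y\in LB_V$ with $\dist(y,U)>\tau^m$. Of any two distinct gaps, the upper space of one is contained in the lower space of the other. The vectors $y$ are therefore more than $\tau^m$ apart, and there are at most $N$ of them.

Let $B\in\sB^n$ be proximal with $\rho(B)>\tau^n$, and let $Pv=f(v)e$ be its limit projection. Every $W\in\mathcal C$ is $P$-invariant, so exactly one of $e\in W$ and $W\subseteq\ker f$ holds. Let $V$ be the intersection of the members of the first kind and $U$ the closure of the union of those of the second. Both are invariant and comparable with every member of $\mathcal C$, so both belong to $\mathcal C$. Since $e\in V$ and $U\subseteq\ker f$, they form a gap, on which $P$ induces a projection of rank one. Thus $B$ induces on $V/U$ a proximal operator with spectral radius $\rho(B)$. By \eqref{trivial} this factor has joint spectral radius greater than $\tau$.
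\end{proof}

To make products proximal we use exterior powers. For $k\geq1$ let $\wedge^k\XX$ denote the Banach space of bounded alternating $k$-linear forms on $\XX^*$, and for $L\in\BofX$ define
\[\big((\wedge^kL)\omega\big)(f_1,\ldots,f_k):=\omega(L^*f_1,\ldots,L^*f_k).\]
The map $L\mapsto\wedge^kL$ is multiplicative, and
\begin{equation}\label{wedge}
\|\wedge^kL\|\leq\|L\|^k,\qquad\|\wedge^kL-\wedge^kL'\|\leq k\max\{\|L\|,\|L'\|\}^{k-1}\|L-L'\|.
\end{equation}
If $L$ has finite rank $j$, then the range of $\wedge^kL$ is isomorphic to the space of alternating $k$-forms on $L^*\XX^*$, so $\wedge^kL$ has rank $\binom jk$. In computing $\|L\|_f$ it suffices to use finite-rank operators of norm at most $2\|L\|$, and hence $\|\wedge^kL\|_f\leq k(2\|L\|)^{k-1}\|L\|_f$. The set $\wedge^k\sA:=\{\wedge^kA\colon A\in\sA\}$ is therefore precompact and satisfies
\begin{equation}\label{wedgeradii}
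r_n(\wedge^k\sA)\leq r_n(\sA)^k,\quad\hat\varrho(\wedge^k\sA)\leq\hat\varrho(\sA)^k,\quad\varrho_\chi(\wedge^k\sA)\leq\hat\varrho(\sA)^{k-1}\varrho_\chi(\sA).
\end{equation}

Suppose that $A\in\sA^n$ has $\rho(A)>\theta^n$ and peripheral multiplicity $k$. We claim that $\wedge^kA$ is proximal with spectral radius $\rho(A)^k$. Let $P$ be the peripheral spectral projection and let $\zeta:=\det(A|_{P\XX})$, so that $|\zeta|=\rho(A)^k$ and $\wedge^k(A^NP)=\zeta^N\wedge^kP$. Since $\rho(A(I-P))<\rho(A)$, applying \eqref{wedge} to $A^N$ and $A^NP$ shows that $\zeta^{-N}(\wedge^kA)^N\to\wedge^kP$. This is a projection of rank one, which proves the claim.

By \eqref{threshold} and \eqref{wedgeradii} we have $\varrho_\chi(\wedge^k\sA)<\theta^k$ for $1\leq k\leq\kappa(\theta)$. For each such $k$ apply Lemma \ref{factors} to $\wedge^k\sA$ with $\tau=\theta^k$. In the case $\theta=0$, $\dim\XX<\infty$, do this for $1\leq k\leq\dim\XX$ instead. Discard the factors which have no proximal product of positive length, and list the rest as $\sB_1,\ldots,\sB_s$, where $\sB_i$ is a factor of $\wedge^{k_i}\sA$. Put $\lambda_i:=\hat\varrho(\sB_i)^{1/k_i}\in(\theta,\hat\varrho(\sA)]$, numbered in non-increasing order. Theorem \ref{irred} applies to each $\lambda_i^{-k_i}\sB_i$ and yields a function $\Psi_i$ and an integer $q_i$. For every $n\geq1$ we then have
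\begin{equation}\label{exact}
\max\{r_n(\sA),\theta^n\}=\max\Big(\{\theta^n\}\cup\big\{r_n(\sB_i)^{1/k_i}\colon q_i\mid n\big\}\Big).
\end{equation}
Indeed, the right side is at most the left by \eqref{wedgeradii}. Conversely, let $A\in\sA^n$ satisfy $\rho(A)>\theta^n$. By the claim and Lemma \ref{factors}, some $\sB_i^n$ contains a proximal operator with spectral radius $\rho(A)^{k_i}$, and then $q_i\mid n$ by Theorem \ref{irred}(c).

By Theorem \ref{irred}(b),
\[r_n(\sB_i)^{1/k_i}=\big(\Psi_i(n)^{1/k_i}+o(1)\big)\lambda_i^n.\]
Comparing \eqref{exact} with Theorem \ref{known} shows that $s\geq1$ and $\lambda_1=\hat\varrho(\sA)$. Define
\[\Phi(n):=\max\big\{\Psi_i(n)^{1/k_i}\colon q_i\mid n\text{ and }\lambda_i=\lambda(n)\big\}\]
if some $q_i$ divides $n$, and $\Phi(n):=1$ otherwise. The set of indices in this maximum depends periodically on $n$, so $\Phi$ is almost periodic. Clearly $\Phi\leq1=\Phi(0)$, and $\inf\Phi>0$ by Theorem \ref{irred}(c). The terms in \eqref{exact} whose exponential rate is less than $\lambda(n)$ are $o(\lambda(n)^n)$, and \eqref{asymp} follows. \qed

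\section{Proof of Theorem \ref{finite}}

As in \cite{M2}, we approximate a subshift of extremal sequences by periodic sequences. The new ingredient is a combinatorial lemma which produces every multiple of a period at no more than subexponential cost. Its case $n=1$ is essentially the estimate of Bressaud and Quas \cite{BQ}.

Let $\Omega$ be a finite set, $T$ the shift on $\Omega^\NN$, and $Z\subseteq\Omega^\NN$ a nonempty closed set with $TZ\subseteq Z$. A word is \emph{admissible} if it occurs in some element of $Z$. Let $\Gamma_m$ be the directed graph whose vertices are the admissible words of length $m$, and in which each admissible word of length $m+t$, $t\geq1$, defines an edge of \emph{length} $t$ from its first $m$ letters to its last $m$ letters. The length of a path is the sum of the lengths of its edges.

\begin{lemma}\label{loops}
Let $\varepsilon>0$. For every sufficiently large $m$ there is a positive integer $q\leq e^{\varepsilon m}$ such that, for every $n\geq1$, the graph $\Gamma_m$ has a closed path of length $qn$ with at most $e^{\varepsilon m}$ edges.
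\end{lemma}
\begin{proof}
Let $\mu$ be an ergodic invariant probability measure on $Z$. We identify words with the corresponding cylinder sets, and $u,v,v'$ denote vertices of $\Gamma_m$. Put $D:=\lceil e^{\varepsilon m/4}\rceil$, and call $(u,v)$ \emph{good} if $\mu(uv)\leq D\mu(u)\mu(v)$. By the Shannon-McMillan-Breiman theorem and the invariance of $\mu$,
\[\frac1m\log\frac{\mu(x_1\cdots x_{2m})}{\mu(x_1\cdots x_m)\,\mu(x_{m+1}\cdots x_{2m})}\to0\]
in measure. So for large $m$ the sum of $\mu(uv)$ over good pairs is at least $7/8$.

We first find a set of vertices which has substantial measure and small diameter. Let $N_l(u)$ be the set of endpoints of paths from $u$ consisting of between $1$ and $l$ edges, each of length $m$. The numbers $F(l):=\sum_u\mu(u)\mu(N_l(u))$ are non-decreasing and lie in $[0,1]$. We may therefore fix $1\leq l\leq8D$ with $F(l+1)-F(l)\leq1/(8D)$. If $\mu(uv)>0$ then $N_l(v)\subseteq N_{l+1}(u)$, so by invariance
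\begin{equation}\label{increment}
\sum_{u,v}\mu(uv)\,\mu\big(N_{l+1}(u)\setminus N_l(v)\big)=F(l+1)-F(l)\leq\frac1{8D}.
\end{equation}
Choose a triple $(u,v,v')$ with $\mu(u)>0$ at random, with probability $\mu(uv)\mu(uv')/\mu(u)$. Almost surely $v'\in N_{l+1}(u)$, and a triple for which $(u,v')$ is good has probability at most $D\mu(uv)\mu(v')$. By \eqref{increment}, the probability that $(u,v')$ is good and $v'\notin N_l(v)$ is at most $1/8$. Hence with probability at least $3/4$ the pair $(u,v')$ is good and $v'\in N_l(v)$. By symmetry, $v\in N_l(v')$ with probability at least $3/4$. Writing $C(v):=\{v'\in N_l(v)\colon v\in N_l(v')\}$, we obtain
\[\frac12\leq\mathbb P\big((u,v')\text{ is good and }v'\in C(v)\big)\leq D\sum_v\mu(v)\mu(C(v)).\]
Fix $v$ with $\mu(C(v))\geq1/(2D)$. In particular $C(v)$ is nonempty, so there is a closed path $\pi$ at $v$ with at most $2l$ edges and length $q$, where $1\leq q\leq2lm$.

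We next construct closed paths at $v$ of approximately any given length. Let $U\subseteq Z$ be the union of the cylinders in $C(v)$, and let $R:=\{t\geq0\colon U\cap T^{-t}U\neq\emptyset\}$. For each $n\geq1$, some $x\in Z$ visits $U$ at no fewer than $n\mu(U)$ of the times $0,\ldots,n-1$. Subtracting the first of these times from all of them shows that $R+1$ has at least $n/(2D)$ elements in $\{1,\ldots,n\}$. That is, $R+1$ has Schnirelmann density at least $1/(2D)$. By H. B. Mann's theorem \cite{Ma}, if a set has Schnirelmann density at least $1/h$ with $h\in\NN$, then every positive integer is a sum of at most $h$ of its elements. We apply this with $h=2D$.

Each nonzero $t\in R$ is the length of an edge joining two elements of $C(v)$. So for each $t\in R$ there is a closed path at $v$ with at most $2l+1$ edges and with length between $t+1$ and $t+2lm$. Put $b:=4lmD$. Concatenating at most $2D$ of these paths, we obtain for each $j\geq0$ a closed path at $v$, possibly empty, with at most $2D(2l+1)$ edges and with length in $[j,j+b]$.

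Given $n\geq1$, choose such a path whose length $\ell$ lies in $[n-b,n]$, using the empty path if $n<b$. Traverse it $q$ times and then traverse $\pi$ exactly $n-\ell$ times. The resulting closed path has length $q\ell+q(n-\ell)=qn$. It has at most $2qD(2l+1)+2lb=O(mD^3)$ edges. For large $m$, both this bound and $q$ are at most $e^{\varepsilon m}$.
\end{proof}

Now let $\sA$ be as in Theorem \ref{finite}. We first reduce to a set whose long products are exponentially close to having rank one. Choose $\theta$ satisfying \eqref{threshold} and let $\sB:=\lambda_1^{-k_1}\sB_1$ be the finite irreducible set constructed in \S3. Define $\cS$ and $\cS_\infty$ for $\sB$ as in \S2. Passing to the equivalent norm $v\mapsto\max_{L\in\cS}\|Lv\|$, we may assume that every element of $\sB$ has norm at most $1$. By Lemma \ref{limit} the ranks of the elements of $\cS_\infty$ have a maximum $k\geq1$. Put $\sC:=\wedge^k\sB$. Since $r_n(\sB)\leq1$, \eqref{wedgeradii} gives
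\begin{equation}\label{compare}
r_n(\sC)\leq r_n(\sB)\leq r_n(\sA)/\hat\varrho(\sA)^n\qquad(n\geq1).
\end{equation}
The submultiplicative sequence $\max_{V\in\sC^n}\|V\|$ is bounded by $1$. It does not tend to zero, because $\wedge^kL\neq0$ for some $L\in\cS_\infty$, and so it is identically $1$. On the other hand $\wedge^kL$ has rank at most one for every $L\in\cS_\infty$, so $\wedge^2(\wedge^kL)=0$. By compactness of $\cS$ the submultiplicative sequence $\max_{V\in\sC^n}\|\wedge^2V\|$ tends to zero. It is therefore at most $M\gamma^n$ for some $M>0$ and $\gamma\in(0,1)$.

Let $Z$ be the set of $x\in\sC^\NN$ such that $\|x_j\cdots x_i\|=1$ whenever $i\leq j$. It is closed and satisfies $TZ\subseteq Z$. It is nonempty by compactness, since there are products of norm one of every length and all their subwords have norm one. Let $m$ be so large that $\eta:=2M\gamma^m$ satisfies $4m\eta\leq1$.

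\begin{lemma}\label{closing}
If $\Gamma_m$ has a closed path of length $n\geq1$ with $J$ edges, then $r_n(\sC)\geq1-2\eta J$.
\end{lemma}
\begin{proof}
We use a simple form of the avalanche principle of M. Goldstein and W. Schlag \cite{GS}: if $V\in\sC^m$ and $U,W$ are operators with $\|U\|\leq1$, then
\begin{equation}\label{avalanche}
\|UVW\|\geq\|UV\|\,\|VW\|-\eta\|W\|.
\end{equation}
To see this, take unit vectors $x,y$ and unit functionals $f,g$. The alternating form $\omega(f_1,f_2):=f_1(Wx)f_2(y)-f_1(y)f_2(Wx)$ has norm at most $2\|W\|$. Evaluating $(\wedge^2V)\omega$ at $(U^*f,g)$ gives
\[|f(UVWx)g(Vy)-f(UVy)g(VWx)|\leq\eta\|W\|.\]
Since $|g(Vy)|\leq1$, taking suprema yields \eqref{avalanche}.

Traversing the closed path forever spells out a sequence $y_1y_2\cdots=uzzz\cdots$, where $u$ is the initial vertex and $z$ is a word of length $n$. Put $b_t:=\|y_t\cdots y_1\|$ and $b_0:=1$. If $m\leq s<t$ and the word $y_{s-m+1}\cdots y_t$ is admissible, then \eqref{avalanche} with $U=y_t\cdots y_{s+1}$, $V=y_s\cdots y_{s-m+1}$ and $W=y_{s-m}\cdots y_1$ gives
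\begin{equation}\label{step}
b_t\geq b_s-\eta b_{s-m}.
\end{equation}
We claim that $b_{s+1}\geq(1-2\eta)b_s$ for all $s\geq0$. This is clear for $s<m$, because $b_0=\cdots=b_m=1$. If $s\geq m$ and the claim holds for all smaller indices, then $b_s\geq(1-2\eta)^mb_{s-m}\geq b_{s-m}/2$. Every subword of length $m+1$ of our sequence is admissible, so \eqref{step} with $t=s+1$ completes the induction.

In particular $b_{s-m}\leq2b_s$ for all $s\geq m$, and \eqref{step} becomes $b_t\geq(1-2\eta)b_s$. Applying this once for each edge gives $b_{m+jn}\geq(1-2\eta)^{jJ}$ for all $j$. If $L\in\sC^n$ is the product corresponding to $z$, then $\|L^j\|\geq b_{m+jn}$. Hence $\rho(L)\geq(1-2\eta)^J\geq1-2\eta J$.
\end{proof}

Given $\beta>0$, choose $\varepsilon>0$ with $\gamma\leq e^{-(\beta+2)\varepsilon}$. For large $N$ put $m:=\lfloor\varepsilon^{-1}\log N\rfloor$, so that $e^{\varepsilon m}\leq N$ and $\gamma^{m+1}\leq N^{-\beta-2}$. Lemmas \ref{loops} and \ref{closing} provide $q\leq N$ such that
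\[r_{qn}(\sC)\geq1-4M\gamma^mN\geq1-4M\gamma^{-1}N^{-\beta-1}\geq1-N^{-\beta}\]
for all $n\geq1$, provided that $N$ is large enough. Theorem \ref{finite} now follows from \eqref{compare} and \eqref{trivial}. \qed

\section{Proof of Proposition \ref{sharp}}

(i) Let $R$ be the rotation of $\RR^2$ through an angle $\alpha$ with $\alpha/\pi$ irrational, and let $P$ be an orthogonal projection of rank one. On $\RR^2\oplus\RR^2$ define
\[A_1(x,y):=(0,x),\qquad A_2(x,y):=(Ry,0),\qquad A_3(x,y):=(\tfrac12Px,0).\]
These have norm at most $1$ and $\rho(A_2A_1)=1$, so $\hat\varrho(\sA)=1$. We have $A_1^2=A_3A_1=A_2^2=A_2A_3=0$. So every non-nilpotent product is, up to cyclic permutation, a word in $A_2A_1$ and $A_3$, and if its length is odd then $A_3$ occurs either once or at least three times. Hence
\[\tfrac12|\cos n\alpha|\leq r_{2n+1}(\sA)\leq\max\left\{\tfrac12|\cos n\alpha|,\tfrac18\right\}.\]
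Along every progression of odd numbers the limit superior is thus $1/2$, while the limit inferior is at most $1/8$.

\medskip
(ii) Take an orthonormal basis consisting of vectors $e_0$, $e_1$ and $x_{p,i}$, where $p$ ranges over the positive integers with $2p+1$ composite and $0\leq i\leq2p$. Define operators $A$, $B$, $C_p$ by
\begin{gather*}
Ae_0=4e_1,\qquad Be_1=4e_0,\qquad Ax_{p,i}=Bx_{p,i}=x_{p,i+1}\quad(i<2p),\\
C_pe_0=p^{-1}x_{p,0},\qquad C_px_{p,2p}=p^{-1}e_0,
\end{gather*}
all other basis vectors being sent to zero. The set $\sA$ of these operators is precompact because $\|C_p\|\to0$, and clearly $\hat\varrho(\sA)=4$. A product involving some $C_p$ has rank at most two. Any other product is the direct sum of an operator on $\mathrm{span}\{e_0,e_1\}$ of rank at most one and a partial isometry of infinite rank. Thus $\varrho_\chi(\sA)=1$ and $\kappa\leq2$, so \eqref{threshold} holds for $\theta\in(2,4)$.

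If $n=2p+1$ is composite, then $C_p(BA)^p$ sends $e_0$ to $16^pp^{-1}x_{p,0}$ and $x_{p,0}$ to $p^{-1}e_0$. Hence $r_n(\sA)\geq4^p/p$.

Suppose instead that $n$ is an odd prime. Every element of $\sA$ anticommutes with the involution $e_i\mapsto(-1)^ie_i$, $x_{p,i}\mapsto(-1)^{i+1}x_{p,i}$. The nonzero eigenvalues of any $L\in\sA^n$ therefore occur in pairs $\pm\zeta$. If $L$ is a word in $A$ and $B$, it follows that $L$ is nilpotent on $\mathrm{span}\{e_0,e_1\}$, and so $\rho(L)\leq1$. If $L$ involves some $C_p$ and $\rho(L)>0$, then every power of $L$ has rank two. But if $W$ is a word of length $i$ in $A$ and $B$, then $C_{p'}WC_p$ annihilates $e_0$, and so has rank at most one, unless $p'=p$ and $i=2p$. This forces $n$ to be a multiple of the composite number $2p+1$, which is impossible. Therefore $r_n(\sA)\leq1$.

Every progression $1+q\NN$ contains infinitely many odd composite numbers and, by Dirichlet's theorem, infinitely many primes. For $\theta<2$ the sequence $\max\{r_n(\sA)^{1/n},\theta\}$ thus converges along no such progression, which is incompatible with \eqref{asymp}.

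\medskip
(iii) Identify $\RR/\ZZ$ with $[0,1)$ and the sixteen hexadecimal digits with the points of $\{0,2\}^4$. If $t$ has digits $t_1,t_2,\ldots$, put $y(t):=\sum_j3^{-j}t_j\in[0,1]^4$. When $s$ and $t$ first differ in the $j$th digit,
\[|y(s)-y(t)|^2\geq9^{-j}\geq|s-t|/16.\]
Let $e_t\in\RR^5$ be the unit vector in the direction of $(1,y(t))$. Radial projection is bi-Lipschitz on $\{1\}\times[0,1]^4$, so there is $c>0$ such that
\[0\leq\langle e_s,e_t\rangle=1-\tfrac12|e_s-e_t|^2\leq e^{-c\,\dist(s-t,\ZZ)}.\]
Fix an irrational $\alpha$, define $A_tv:=\langle v,e_t\rangle e_{t+\alpha}$, and let $\sA$ be the closure of $\{A_t\colon t\in\RR/\ZZ\}$. Each $A_t$ and each product $A_{t+n\alpha}\cdots A_{t+\alpha}A_t$ has norm one, so $\hat\varrho(\sA)=1$. With $t_{n+1}:=t_1$, the triangle inequality in $\RR/\ZZ$ gives
\[\rho(A_{t_n}\cdots A_{t_1})=\prod_{i=1}^n\langle e_{t_i+\alpha},e_{t_{i+1}}\rangle\leq e^{-c\,\dist(n\alpha,\ZZ)}.\]
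This bound passes to the closure, so $\liminf_nr_{qn}(\sA)\leq e^{-c/2}$ for every $q$.

\medskip
(iv) Let $z_n\in\{0,1\}$ be the parity of the exponent of $2$ in $n$, and let $Z\subseteq\{0,1\}^\NN$ be the orbit closure of this sequence, the period-doubling subshift. In an admissible word of length $2^{j+2}$ there is exactly one class of positions modulo $2^j$ on which the word is not constant, namely the class coming from the multiples of $2^j$. Put $\ell_j:=2^{j+2}+1$. If all subwords of length $\ell_j$ of a sequence of period $n$ are admissible, then this class is the same for all windows, and so $2^j\mid n$.

Give $\{0,1\}^\NN$ the metric $d(x,y):=1/j!$, where $j$ is the first place at which $x$ and $y$ differ. Let $\XX$ be the space of complex Lipschitz functions, and for $i=0,1$ define
\[(A_i\phi)(x):=e^{-d(ix,Z)}\phi(ix).\]
The operator $\phi\mapsto\phi(i\,\cdot\,)$ is compact. Indeed, if $\|\phi\|\leq1$ and $x,y$ first differ in place $j$, then $|\phi(ix)-\phi(iy)|\leq1/(j+1)!$. Consequently the function $x\mapsto\phi(ix)-\phi(ix_1\cdots x_m00\cdots)$ has Lipschitz norm $O(1/m)$, which gives approximations of finite rank. Since multiplication by a Lipschitz function is bounded, $A_0$ and $A_1$ are compact.

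For a word $w=i_1\cdots i_n$, the product $A_w:=A_{i_n}\cdots A_{i_1}$ is given by
\[(A_w\phi)(x)=\exp\Big(-\sum_{t=0}^{n-1}d\big(T^t(wx),Z\big)\Big)\phi(wx).\]
Its eigenvalues have modulus at most $1$, and $\|A_w1\|_\infty=1$ if $w$ is admissible. By Theorem \ref{known} the set $\sA:=\{A_0,A_1\}$ has $\hat\varrho(\sA)=1$. If $2^j\nmid n$ then $www\cdots$ contains an inadmissible word of length $\ell_j$, which recurs with period $n$. Therefore
\[\|A_w^N\phi\|_\infty\leq e^{-(N-\ell_j)/\ell_j!}\|\phi\|_\infty\qquad(N\geq1).\]
Applying this to eigenfunctions gives $r_n(\sA)\leq e^{-1/\ell_j!}$. Given $q$, choose $j$ with $2^j\nmid q$. Then $r_{qn}(\sA)\leq e^{-1/\ell_j!}<1$ for every odd $n$, which completes the proof. \qed

\end{document}
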